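\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[The stable range of Wu's transverse invariants]{Resolving crossings in Khovanov--Rozansky homology and the stable range of Wu's transverse invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{\mathbb{C}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Fil{\operatorname{Fil}}
\newcommand\slN{\mathfrak{sl}_N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Wu assigned to each transverse knot $T$ in standard contact $\mathbb{R}^3$ a sequence of classes $\psi_N(T)$, $N\geq 2$, in $\slN$ homology. We show that their vanishing is determined by the classical invariants once $N$ is at least the braid index of $T$. In this range, $\psi_N(T)$ is non-zero exactly when the $\slN$ slice-Bennequin inequality is an equality. This condition does not depend on $N$, and it forces $sl(T)\geq -1$. The sequence need not stabilize any earlier: for each $n\geq 3$, we find infinitely many transverse knots of braid index $n$ for which $\psi_N\neq 0$ if and only if $N<n$.
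\end{abstract}

\maketitle

\section{Introduction}

A transverse knot $T$ in the standard contact structure on $\mathbb{R}^3$ has two classical invariants, its smooth knot type and its self-linking number $sl(T)$. Examples of Birman--Menasco \cite{bm} and Etnyre--Honda \cite{eh} show that these do not determine $T$. A further invariant is called \emph{effective} if it separates two transverse knots whose classical invariants agree. The invariant $\theta$ in knot Floer homology \cite{ost} is effective \cite{not}, and so is transverse homology \cite{ng}.

The oldest candidate is Plamenevskaya's class in Khovanov homology \cite{pla}. Wu extended it to a sequence of classes $\psi_2(T),\psi_3(T),\dots$ in the $\slN$ homologies of Khovanov and Rozansky \cite{wu1,kr}. We work over $\C$, so that $\psi_2$ is Plamenevskaya's class with complex coefficients. Two basic problems about this sequence are to decide whether its terms are effective, and to understand how they depend on $N$.

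Most of the work on these problems concerns $N=2$. Baldwin and Plamenevskaya showed that $\psi_2(T)\neq 0$ whenever $sl(T)+1$ equals the Rasmussen invariant, and that the converse holds for knots with thin Khovanov homology \cite{bp}. Lipshitz, Ng and Sarkar proved that $\psi_2$ is unchanged by negative flypes, and their paper discusses the effectiveness problem in detail \cite{lns}. Collari has studied refinements of $\psi_3$ \cite{col}.

In this paper, we determine when $\psi_N(T)$ vanishes for every $N$ greater than or equal to the \emph{braid index} of $T$, that is, the least $n$ for which $T$ is the transverse closure of an $n$-braid. We call this the \emph{stable range}. Let $s_N$ be the $\slN$ concordance invariant of Lobb and Wu \cite{lobb1,lobb2,wu2}, normalized to equal $2(N-1)g$ on a positive knot of genus $g$. It satisfies the slice-Bennequin inequality
\begin{equation}\label{eqn:sb}
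(N-1)(sl(T)+1)\leq s_N(T).
\end{equation}
We say that $T$ is \emph{$N$-sharp} if equality holds.

\begin{theorem}\label{thm:stable}
For a transverse knot $T$ of braid index $n\geq 2$, the following are equivalent.
\begin{enumerate}
\item $\psi_N(T)\neq 0$ for some $N\geq n$.
\item $\psi_N(T)\neq 0$ for all $N\geq 2$.
\item $T$ is $N$-sharp for some $N\geq n$.
\item $T$ is $N$-sharp for all $N\geq 2$.
\end{enumerate}
If they hold, then $T$ maximizes the self-linking number in its knot type, and $sl(T)\geq -1$.
\end{theorem}

No thinness is assumed. Since sharpness involves only the classical invariants, this answers the effectiveness problem negatively in the stable range, in the following sense.

\begin{theorem}\label{thm:classical}
Let $T$ and $T'$ be transverse knots with the same knot type $K$ and the same self-linking number. If both have braid index at most $N$, then $\psi_N(T)=0$ if and only if $\psi_N(T')=0$. For fixed $K$ and all but finitely many $N$, the same is true with no hypothesis on the braid indices.
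\end{theorem}

The two classes lie in the same bidegree. The conclusion therefore says that some isomorphism of bigraded vector spaces carries one to the other. We do not claim that it is induced by an isotopy.

The threshold in Theorem \ref{thm:stable} is the best possible for every $n\geq 3$, and no two of Wu's invariants vanish on the same set of knots.

\begin{theorem}\label{thm:examples}
For each $n\geq 3$, infinitely many knot types have a transverse representative $T$ of braid index $n$ such that $\psi_N(T)\neq 0$ for $2\leq N<n$ and $\psi_N(T)=0$ for $N\geq n$.
\end{theorem}

For $n=3$, this behavior can be seen by comparing \cite{bp} with Lewark's computations for the pretzel knots $P(\ell,-3,2)$ \cite{lew}. Those knots are the model for our examples.

The last assertion of Theorem \ref{thm:stable} also improves \eqref{eqn:sb} on entire concordance classes.

\begin{corollary}\label{cor:conc}
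If a transverse knot $T$ is smoothly concordant to a negative knot of genus $g\geq 1$, then $sl(T)\leq -2g-3$.
\end{corollary}

As in Baldwin's comultiplication \cite{bald}, resolving a positive crossing induces a map which preserves the transverse invariant, so non-vanishing can be passed from one braid to another. We study the failure of these maps to be invertible, in two ways. First, on the level of Soergel bimodules, their cones have finite projective dimension over a singular quadric. This lets us promote a witness for $\psi_N\neq 0$ with $N\geq n$ to a map of bimodules, which then serves for all $N$ at once, and it gives the bound $sl\geq -1$. Second, for $N<n$ and in the presence of many full twists, we show that certain of these cones have no homology in the bidegree that matters. Non-vanishing then also passes in the direction of adding \emph{negative} crossings, which yields Theorem \ref{thm:examples}.

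We do not settle the effectiveness problem in full. Our methods leave open whether $\psi_N$ can distinguish knots of braid index greater than $N$. In particular, they give no new information about the effectiveness of $\psi_2$.

\subsection*{Organization} Section \ref{sec:braids} fixes notation for braids and Rouquier complexes. Section \ref{sec:kr} reviews Khovanov--Rozansky homology, its deformation and the class $\psi_N$. Section \ref{sec:phi} treats the maps that resolve crossings. Theorems \ref{thm:stable} and \ref{thm:classical} and Corollary \ref{cor:conc} are proved in Section \ref{sec:stable}, and Theorem \ref{thm:examples} in Section \ref{sec:examples}.

\section{Transverse braids and Rouquier complexes}
\label{sec:braids}

Fix $n\geq 2$. A word $\beta$ in the generators $\sigma_1^{\pm1},\dots,\sigma_{n-1}^{\pm1}$ of the braid group closes up to a transverse link $T_\beta$, and every transverse link arises in this way \cite{benn}. If $w(\beta)$ is the exponent sum, then $sl(T_\beta)=w(\beta)-n$.

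Let $R$ be the polynomial ring over $\C$ in $n$ variables of degree $2$, and regard $\C$ as its quotient by the variables. By a \emph{bimodule} we mean a graded $R$-bimodule on which each symmetric polynomial acts in the same way from both sides. We write $x_1,\dots,x_n$ for the variables acting on the left and $y_1,\dots,y_n$ for those acting on the right. We abbreviate $X\otimes_RY$ to $XY$. The shift $q^jX$ raises internal degrees by $j$, and the shift $X[r]$ of a complex lowers cohomological degrees by $r$. For a permutation $\pi$, let $R_\pi=\C[x,y]/(x_i-y_{\pi(i)})_{i}$.

Let $s_i$ be the transposition $(i,i+1)$, and let $B_i=R\otimes_{R^{s_i}}R$. This is the quotient of $\C[x,y]$ by
\begin{equation}\label{eqn:B}
x_j-y_j\ \ (j\neq i,i+1),\qquad x_i+x_{i+1}-y_i-y_{i+1},\qquad (x_i-y_i)(x_i-y_{i+1}).
\end{equation}
It is free on each side, with a basis in degrees $0$ and $2$. There are exact sequences
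\begin{equation}\label{eqn:ses}
0\to q^2R_{s_i}\to B_i\xrightarrow{\ \mu\ }R\to 0,\qquad 0\to R\xrightarrow{\ \iota\ }q^{-2}B_i\to q^{-2}R_{s_i}\to 0,
\end{equation}
where $\mu(1)=1$ and $\iota(1)=x_i-y_{i+1}$. A \emph{Bott--Samelson bimodule} is a shift of a product $B_{i_1}\cdots B_{i_r}$. We call it \emph{proper} if $r\geq 1$.

The \emph{Rouquier complex} $F(\beta)$ is the tensor product, over the letters of $\beta$, of the complexes
$$F(\sigma_i)=[\,B_i\xrightarrow{\ \mu\ }R\,],\qquad F(\sigma_i^{-1})=[\,R\xrightarrow{\ \iota\ }q^{-2}B_i\,],$$
in which $R$ has cohomological degree $0$. Its homotopy type depends only on the braid \cite{rou}. The term $F(\beta)^0$ has a summand $R$ coming from the oriented resolution, which we call the \emph{oriented summand}. All other summands of $F(\beta)$ are proper Bott--Samelson bimodules.

The sequences \eqref{eqn:ses} split as sequences of one-sided modules. Ignoring the internal grading, it follows that
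\begin{equation}\label{eqn:derived}
F(\beta)\text{ is quasi-isomorphic to }R_\pi[w(\beta)],
\end{equation}
where $\pi$ is the permutation of $\beta$. The next lemma is the familiar fact that a dot slides along a strand.

\begin{lemma}\label{lem:slide}
Multiplication by $x_i-y_{\pi(i)}$ on $F(\beta)$ is null-homotopic through bimodule maps.
\end{lemma}

\begin{proof}
Both $\mu\iota$ and $\iota\mu$ are multiplication by $x_i-y_{i+1}$, which equals $y_i-x_{i+1}$ on $R$ and on $B_i$. This proves the lemma for $\sigma_i^{\pm1}$. In general, add up these homotopies along the strand.
\end{proof}

We identify the graded space $\Hom(R,X)$ of bimodule maps with the set of elements of $X$ killed by every $x_i-y_i$. The left and right actions of $R$ on it agree.

\begin{theorem}[Soergel \cite{soe}]\label{thm:soergel}
If $X$ is a Bott--Samelson bimodule, then $\Hom(R,X)$ is a free $R$-module, and the natural map
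$$\Hom(R,X)\otimes_R\C\longrightarrow \Hom_R(\C,X\otimes_R\C)$$
is an isomorphism.
\end{theorem}

\section{Khovanov--Rozansky homology and the transverse invariant}
\label{sec:kr}

We use the description of $\slN$ homology by Rouquier complexes, for which see \cite{web,ras,bec}. Fix $N\geq 2$. Given a polynomial $W$ in one variable, put $W_i=(W(x_i)-W(y_i))/(x_i-y_i)$. For a bimodule $X$, let
$$M(X)=X\otimes\Lambda[\vartheta_1,\dots,\vartheta_n],\qquad D=\sum_{i=1}^n\Big((x_i-y_i)\,\vartheta_i+W_i\,\frac{\partial}{\partial\vartheta_i}\Big),$$
where $\vartheta_i$ has degree $N-1$. Then $D^2=\sum_i(W(x_i)-W(y_i))=0$.

For $W=x^{N+1}$, the map $D$ has degree $N+1$, and we denote its homology by $H_N(X)$. For Gornik's potential $W=x^{N+1}-(N+1)x$, we denote the homology by $H'_N(X)$. It carries an increasing filtration $\Fil_j$ by degree. Both are additive functors of $X$, and
$$H_N(R)=R/(x_1^N,\dots,x_n^N),\qquad H'_N(R)=R/(x_1^N-1,\dots,x_n^N-1).$$
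The space $H_N(X)$ is finite dimensional when $X$ is a Bott--Samelson bimodule \cite{kr}.

Applying these functors to each term of $F(\beta)$ gives a graded complex $C_N(\beta)$ and a filtered complex $C'_N(\beta)$. After a shift by $q^{(N-1)sl(T_\beta)}$, these are the complexes which Khovanov--Rozansky \cite{kr} and Gornik \cite{gor} assign to the mirror of the closure of $\beta$. In particular, the shifted homologies are link invariants. Unless we say otherwise, degrees refer to the unshifted complexes.

The following collects results of Gornik \cite{gor}, Wu \cite{wu2} and Lobb \cite{lobb2}.

\begin{theorem}\label{thm:gornik}
The associated graded complex of $C'_N(\beta)$ is $C_N(\beta)$, and $C'_N(\beta)$ splits as a direct sum according to the degree modulo $2N$. If $T_\beta$ is a knot, then the following hold.
\begin{enumerate}
\item The homology of $C'_N(\beta)$ lies in cohomological degree $0$. A cycle there is a boundary if and only if its component in the oriented summand vanishes at $(\zeta,\dots,\zeta)$ for every $N$th root of unity $\zeta$.
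\item The lowest filtration level containing a non-zero homology class is $s_N(T_\beta)-(N-1)(sl(T_\beta)+1)$.
\end{enumerate}
\end{theorem}

The evaluations in (1) are dual, up to scalars, to Gornik's basis.

Let $\varepsilon:C_N(\beta)^0\to\C$ take an element to the constant term of its oriented component. The space $H_N(B_i)$ vanishes in degree $0$, since $M(B_i)$ is spanned in that degree by $1$, and $D(1)\neq 0$. Hence $\varepsilon$ vanishes on boundaries. Mirroring a diagram replaces its Khovanov--Rozansky complex by the dual complex, and this duality takes $\varepsilon$ to a non-zero multiple of $(x_1\cdots x_n)^{N-1}$ in the oriented summand. The class of this element is Wu's invariant $\psi_N(T_\beta)$. Up to a non-zero scalar, it depends only on the transverse isotopy class of $T_\beta$ \cite{wu1}.

A \emph{unit cycle} is a cycle $z\in C_N(\beta)^0$ of degree $0$ with $\varepsilon(z)=1$. Thus $\psi_N(T_\beta)\neq 0$ if and only if $C_N(\beta)$ contains a unit cycle.

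For $N=2$, the last assertion of the next lemma is in \cite{bp}.

\begin{lemma}\label{lem:sharp}
A knot $T_\beta$ is $N$-sharp if and only if $\Fil_0C'_N(\beta)^0$ contains a cycle with oriented component $1$. In that case, $\psi_N(T_\beta)\neq 0$.
\end{lemma}

\begin{proof}
We have $\Fil_{-1}H'_N(R)=0$ and $\Fil_0H'_N(R)=\C$. By Theorem \ref{thm:gornik}(1), every cycle in $\Fil_{-1}$ is a boundary, and a cycle in $\Fil_0$ is a boundary exactly when its oriented component is zero. Theorem \ref{thm:gornik}(2) now gives both \eqref{eqn:sb} and the first assertion. The leading term of a cycle as in the statement is a unit cycle.
\end{proof}

\section{The map $\Phi$ and comultiplication}
\label{sec:phi}

Suppose that $\beta'$ is obtained from $\beta$ by inserting a letter $\sigma_i$ or by deleting a letter $\sigma_i^{-1}$. The inclusion $R\to F(\sigma_i)$, or the projection $F(\sigma_i^{-1})\to R$, induces a chain map
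$$\Phi:F(\beta)\to F(\beta')$$
which does not change oriented components. It therefore takes unit cycles to unit cycles. Equivalently, its dual sends $\psi_N(T_{\beta'})$ to $\psi_N(T_\beta)$, as observed in \cite{pla,wu1}. This is the counterpart of the pentagon map in \cite{bald}, and Baldwin's argument applies to it.

\begin{proposition}\label{prop:comult}
Let $g$ and $h$ be $n$-braids. If $\psi_N(T_g)\neq 0$ and $\psi_N(T_h)\neq 0$, then $\psi_N(T_{hg})\neq 0$.
\end{proposition}

\begin{proof}
The complex of the split union of $T_g$ and $T_h$ is $C_N(g)\otimes C_N(h)$, which contains a unit cycle. Adding one positive crossing produces $T_g\#T_h$. By \cite[Section 4]{bald}, one passes from there to $T_{hg}$ by transverse isotopies and the addition of further positive crossings.
\end{proof}

The cone of $\Phi$ is homotopy equivalent to a complex of proper Bott--Samelson bimodules. We next describe a setting in which all such complexes are negligible but $R$ is not. This is the $N=1$ case of the relation between Soergel bimodules and singularity categories \cite{buch} developed by Becker \cite{bec}. Let $e_j$ be the $j$th elementary symmetric polynomial, and let
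$$A=\C[x,y]/(e_2(x)-e_2(y)).$$
Every bimodule is an $A$-module. A complex of $A$-modules is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated projective modules. Perfect complexes are closed under cones and direct summands in the derived category.

\begin{lemma}\label{lem:perfect}
Proper Bott--Samelson bimodules are perfect over $A$, and $R$ is not. Consequently, if $X$ is a proper Bott--Samelson bimodule, then any composition of bimodule maps $R\to X\to R$ is multiplication by a polynomial without constant term.
\end{lemma}

\begin{proof}
Modulo the $n-1$ linear forms in \eqref{eqn:B}, we have
$$e_2(x)-e_2(y)=-(x_i-y_i)(x_i-y_{i+1}).$$
The elements \eqref{eqn:B} form a homogeneous regular sequence. So the linear forms are a regular sequence in $A$ with quotient $B_i$, and $B_i$ is perfect. The same holds for $B_iR_\pi$, which differs from $B_i$ by an automorphism of $A$. By \eqref{eqn:ses}, a product $B_{i_1}\cdots B_{i_r}$ has a finite filtration whose quotients are shifts of bimodules $B_{i_1}R_\pi$. Hence it is perfect.

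If $R$ were perfect, then the Koszul resolution of $\C$ over $R$ would show that $\C$ is perfect. This is impossible, because $A$ is singular at the origin. Finally, a composition $R\to X\to R$ with non-zero constant term would, after passing to homogeneous components, exhibit $R$ as a summand of a shift of $X$.
\end{proof}

A \emph{unit} for $\beta$ is a degree $0$ chain map of bimodules $u:R\to F(\beta)$ whose oriented component is the identity. For example, composing the maps $\Phi$ gives a unit for every positive word. The tensor product of units for $g$ and $h$ is a unit for $gh$.

\begin{proposition}\label{prop:writhe}
If $\beta$ has a unit and $T_\beta$ has $l$ components, then $sl(T_\beta)\geq -l$.
\end{proposition}

\begin{proof}
In the cone of $u$, cancel the source against the oriented summand. What remains is a bounded complex of sums of proper Bott--Samelson bimodules, so the cone is perfect. If $u$ were zero in the derived category of $A$, then $R[1]$ would be a summand of this cone, contrary to Lemma \ref{lem:perfect}. By \eqref{eqn:derived}, we conclude that
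$$\Ext_A^{w(\beta)}(R,R_\pi)\neq 0.$$
The elements $x_i-y_i$ annihilate $R$. On $R_\pi\cong\C[y]$, they act as the linear forms $y_{\pi(i)}-y_i$, which span a space of dimension $n-l$. So the annihilator of $R$ contains an $R_\pi$-regular sequence of length $n-l$. By Rees' theorem \cite[Section 1.2]{bh}, $\Ext_A^j(R,R_\pi)=0$ for all $j<n-l$. Therefore $w(\beta)\geq n-l$.
\end{proof}

\begin{remark}
Proposition \ref{prop:writhe} was suggested by the hard Lefschetz theorem for HOMFLY-PT homology \cite{ghm}. The threshold $N\geq n$ was suggested by the conjectural description of Rouquier complexes as sheaves on Hilbert schemes \cite{gnr}. Neither is used in the proofs.
\end{remark}

\section{The stable range}
\label{sec:stable}

We now show that, in the stable range, a unit cycle for a knot gives rise to a unit. Consider the complex
$$G=\Hom(R,F(\beta)).$$
It consists of free $R$-modules, by Theorem \ref{thm:soergel}. Let $\varepsilon:G^0\to\C$ again be the constant term of the oriented component. This map descends to $G/IG$ for every proper homogeneous ideal $I$ of $R$. As before, a unit cycle in $G/IG$ is a cycle of bidegree $(0,0)$ on which $\varepsilon$ equals $1$. A unit for $\beta$ is the same thing as a unit cycle in $G$.

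\begin{proposition}\label{prop:reduce}
If $N\geq n$ and $\psi_N(T_\beta)\neq 0$, then $G\otimes_R\C$ contains a unit cycle.
\end{proposition}

\begin{proof}
For a bimodule $X$, let $\overline X=X\otimes_R\C$ be the result of setting $y=0$. On $X$, we have
$$\prod_j(x_i-y_j)=\prod_j(x_i-x_j)=0,$$
so $x_i^n$ acts as zero on $\overline X$. For the potential $W=x^{N+1}$, the polynomial $W_i$ acts on $\overline X$ as $x_i^N$. Since $N\geq n$, it also acts as zero.

For $z\in M(X)$, let $\rho(z)\in\overline X$ be the image of the coefficient of $1\in\Lambda[\vartheta]$ in $z$. The coefficient of $1$ in $Dz$ lies in $\sum_iW_iX$, so $\rho(Dz)=0$. The coefficient of $\vartheta_i$ in $Dz$ reduces to $x_i\rho(z)$ in $\overline X$. So $\rho(z)$ is killed by every $x_i$ when $Dz=0$. We obtain a degree-preserving map
$$\rho:H_N(X)\to\Hom_R(\C,\overline X),$$
which is natural in $X$. For $X=R$, it takes a polynomial to its constant term. Apply $\rho$ to each term of $F(\beta)$ and use Theorem \ref{thm:soergel}. The result is a chain map $C_N(\beta)\to G\otimes_R\C$ which commutes with $\varepsilon$.
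\end{proof}

\begin{proposition}\label{prop:lift}
If $T_\beta$ is a knot and $G\otimes_R\C$ contains a unit cycle, then $\beta$ has a unit.
\end{proposition}

\begin{proof}
Let $\ell_0=e_1(x)$, and let $\ell_r=x_r-x_{\pi(r)}$ for $1\leq r\leq n-1$. Since $\pi$ is an $n$-cycle, $\ell_0,\dots,\ell_{n-1}$ is a basis of the linear forms. Put $G_r=G/(\ell_0,\dots,\ell_r)G$, so that $G_{n-1}=G\otimes_R\C$.

Fix $r\geq 1$. The homotopy of Lemma \ref{lem:slide} induces an $R$-linear map $\xi$ on $G$, of cohomological degree $-1$ and internal degree $2$, with $d\xi+\xi d=\ell_r$. All summands of $F(\beta)^1$ are proper. So, for $v\in G^1$, the oriented component of $\xi v$ is a sum of compositions as in Lemma \ref{lem:perfect}, and
\begin{equation}\label{eqn:xi}
\varepsilon(\xi v)=0.
\end{equation}
The map $\xi$ and the identity \eqref{eqn:xi} descend to $G_{r-1}$.

Suppose that $G_r$ contains a unit cycle, and lift it to an element $z\in G_{r-1}^0$ of degree $0$. Then $dz=\ell_rv$ for some $v$ of degree $-2$. Since $G$ is free, $\ell_r$ is not a zero divisor on $G_{r-1}$, and so $dv=0$. It follows that $d(\xi v)=\ell_rv$. Hence $z-\xi v$ is a cycle, and it is a unit cycle by \eqref{eqn:xi}. By downward induction on $r$, the complex $G_0$ contains a unit cycle.

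Finally, write $R=R_0\otimes\C[e_1]$, where $R_0$ is generated by the differences of the variables. The symmetric group preserves $R_0$ and fixes $e_1$. The bimodules $B_i$ and the maps $\mu$ and $\iota$ are obtained from their analogues over $R_0$ by tensoring with $\C[e_1]$. Thus $G\cong G_0\otimes\C[e_1]$ as complexes, compatibly with oriented components, and a unit cycle in $G_0$ gives one in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Write $T=T_\beta$ for an $n$-braid $\beta$. Clearly (4) implies (3), and (2) implies (1). By Lemma \ref{lem:sharp}, (4) implies (2), and (3) implies (1). It remains to show that (1) implies (4).

Assume (1). By Propositions \ref{prop:reduce} and \ref{prop:lift}, $\beta$ has a unit $u$. For any $N\geq 2$, the map $H'_N(u):H'_N(R)\to C'_N(\beta)$ is a filtered chain map. It sends $1$ to a cycle in $\Fil_0$ with oriented component $1$. So $T$ is $N$-sharp by Lemma \ref{lem:sharp}.

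An $N$-sharp knot has maximal self-linking number by \eqref{eqn:sb}, and $sl(T)\geq -1$ by Proposition \ref{prop:writhe}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
The only transverse knot of braid index $1$ is the unknot with $sl=-1$, and it is $N$-sharp. So, by Theorem \ref{thm:stable} and Lemma \ref{lem:sharp}, a knot of braid index at most $N$ has $\psi_N\neq 0$ exactly when it is $N$-sharp. This proves the first assertion.

For the second, choose a word $\beta_0$ whose closure realizes the maximal self-linking number $\overline{sl}$ of $K$, and let $c$ be its number of negative letters. The complex $C_N(\beta_0)$ lies in degrees at least $-2c$. So the shifted homology, which depends only on $K$, vanishes in degrees below $(N-1)\overline{sl}-2c$.

Let $N\geq c+2$, and let $T_\beta$ be any representative of $K$ with $\psi_N(T_\beta)\neq 0$. By Lemma \ref{lem:sharp}, it suffices to show that $T_\beta$ is $N$-sharp. A unit cycle gives a non-zero class in shifted degree $(N-1)sl(T_\beta)$. Since $2(N-1)>2c$, this forces $sl(T_\beta)=\overline{sl}$. The homology of $C_N(\beta)$ therefore vanishes in degrees $-2N,-4N,\dots$. By the splitting in Theorem \ref{thm:gornik}, these are the degrees of the successive obstructions to lifting the unit cycle to a cycle in $\Fil_0C'_N(\beta)$. So a lift exists. Its oriented component is $1$, and Lemma \ref{lem:sharp} applies.
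\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conc}]
We have $s_N(T)=-2(N-1)g$ for all $N$, so $sl(T)\leq -2g-1$. If equality held, then $T$ would be $N$-sharp for all $N$ with $sl(T)<-1$, contrary to Theorem \ref{thm:stable}. The corollary follows because $sl(T)$ is odd.
\end{proof}

\section{Finding knots which stabilize as late as possible}
\label{sec:examples}

Fix $n\geq 3$ and $k\geq n^2$. For $2\leq a<n$, let $L_{a+1}=\sigma_a\cdots\sigma_1\sigma_1\cdots\sigma_a$ be the braid in which strand $a+1$ circles the first $a$ strands. Our examples are the words
$$\beta_r=\sigma_1^{-r}P,\qquad\text{where}\quad P=L_3^kL_4^k\cdots L_n^k\,\sigma_1\sigma_2\cdots\sigma_{n-1}.$$
When $r$ is even, $T_{\beta_r}$ is a knot, and
\begin{equation}\label{eqn:sl}
sl(T_{\beta_r})=k(n^2-n-2)-r-1.
\end{equation}

\begin{proposition}\label{prop:twist}
If $2\leq N<n$, then $\psi_N(T_{\beta_r})\neq 0$ for all $r\geq 0$.
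\end{proposition}

Fix such an $N$. We will lift a unit cycle for the positive word $P$ through the maps $\Phi:C_N(\beta_r)\to C_N(\beta_{r-1})$. To locate the obstructions, define, for a bounded complex of bimodules $X$,
$$\delta(X)=\sup\{\,j+2i\ :\ H^i(H_N(X))\text{ is non-zero in degree }j\,\}.$$
Here $H_N$ is applied to each term, and $\sup\emptyset=-\infty$. This is a homotopy invariant, and $\delta(q^jX[r])=\delta(X)+j-2r$. We say that $X$ is \emph{built from} $X_1,\dots,X_m$ if it is an iterated extension of them in the homotopy category. In that case, $\delta(X)\leq\max_i\delta(X_i)$.

Let $E_a=R\otimes_{R^{S_a}}R$, where $S_a$ permutes the first $a$ variables. Thus $E_2=B_1$. The bimodule $E_a$ is free on the right, with a basis in degrees at most $a(a-1)$. The hypothesis $N<n$ enters through the following standard fact.

\begin{lemma}\label{lem:vanish}
$H_N(E_n)=0$.
\end{lemma}

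\begin{proof}
The bimodule $E_n$ is the quotient of $\C[x,y]$ by the regular sequence $f_j=e_j(x)-e_j(y)$, $1\leq j\leq n$. Since $N+1\leq n$, Newton's identities give
$$\sum_i(x_i^{N+1}-y_i^{N+1})=\sum_jU_jf_j,\qquad\text{with }U_{N+1}=\pm(N+1).$$
Put $\partial=\sum_jf_j\,\partial/\partial\eta_j$. On $\C[x,y]\otimes\Lambda[\vartheta_1,\dots,\vartheta_n,\eta_1,\dots,\eta_n]$, the operator $D+\partial-\sum_jU_j\eta_j$ squares to zero. It is acyclic, as its anticommutator with $\partial/\partial\eta_{N+1}$ is $-U_{N+1}$.

This complex maps onto $M(E_n)$. The kernel is exact for the Koszul differential $\partial$, and the other terms of the differential do not lower the $\eta$-degree. We may therefore remove the component of lowest $\eta$-degree from any cycle in the kernel by subtracting a boundary. So the kernel is acyclic, and hence so is $M(E_n)$.
\end{proof}

The next lemma says that $L_{a+1}$ acts on $E_a$ by a shift, up to copies of $E_{a+1}$. It is a special case of the behavior of full twists on cells studied by Elias and Hogancamp \cite{elho}. We give a direct proof, since the exact shifts are what we need.

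\begin{lemma}\label{lem:JM}
Let $2\leq a<n$.
\begin{enumerate}
\item $E_{a+1}$ is a direct summand of $E_aB_a\cdots B_1$.
\item $E_{a+1}F(\sigma_i)\simeq q^2E_{a+1}[1]$ for $i\leq a$. Likewise, $B_1F(\sigma_1)\simeq q^2B_1[1]$.
\item $E_aF(L_{a+1})$ is built from
$$q^{2a}E_{a+1}[2a],\qquad q^{2a-2}E_{a+1}[2a-1]\qquad\text{and}\qquad q^{2a-2}E_a[2a-2].$$
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $(R^{S_a},R)$-bimodules on which $R^{S_{a+1}}$ acts in the same way from both sides. Writing $t$ for the left action of $x_{a+1}$, these are the modules over $\C[y,t]/\prod_{l=1}^{a+1}(t-y_l)$. For $1\leq i\leq a+2$, put
$$Y_i=\C[y,t]\Big/\prod_{l=i}^{a+1}(t-y_l),$$
so that $Y_{a+2}=0$. The functor $R\otimes_{R^{S_a}}-$ takes $Y_{a+1}$ to $E_a$ and $Y_1$ to $E_{a+1}$. It is enough to prove the corresponding statements for $Y_{a+1}$ and $Y_1$.

Fix $i\leq a$. In a product $YB_i$, let $v$ denote the $(i+1)$st variable acting between the two factors. It satisfies $(v-y_i)(v-y_{i+1})=0$. The map $\mu$ sets $v=y_{i+1}$, and $\iota(1)=y_i-v$.

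The relation defining $Y_1$ is $s_i$-invariant, so
$$Y_1B_i=Y_1\cdot 1\oplus Y_1\cdot(v-y_{i+1}),$$
and $\mu$ is the projection to the first summand. This proves (2), as the same calculation applies with $a=1$.

Let $Q=\prod_{l=i+2}^{a+1}(t-y_l)$. Then $Y_{i+1}B_i$ is defined by the quadratic relation on $v$ together with $Q\cdot(t-v)=0$. We have
$$(t-y_i)(t-y_{i+1})=(t-v)(t+v-y_i-y_{i+1}).$$
So the elements $1$ and $t-v$ define a surjection $Y_i\oplus q^2Y_{i+2}\to Y_{i+1}B_i$. Both sides are free of the same rank over $\C[y]$, so it is an isomorphism. Since $Q$ is $s_i$-invariant, we obtain
\begin{equation}\label{eqn:split}
\begin{aligned}
Y_{i+1}B_i&=Y_i\cdot 1\oplus Y_{i+2}\cdot(t-v),\\
Y_{i+2}B_i&=Y_{i+2}\cdot 1\oplus Y_{i+2}\cdot(t-v)=Y_{i+2}\cdot 1\oplus Y_{i+2}\cdot(y_i-v).
\end{aligned}
\end{equation}
The first line, applied for $i=a,\dots,1$, proves (1).

Define complexes
$$I_i=[\,Y_i\xrightarrow{\ 1\ }Y_{i+1}\,],\qquad J_i=[\,q^2Y_{i+1}\xrightarrow{\ t-y_i\ }Y_i\,],$$
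with $Y_i$ in cohomological degree $0$. Thus $I_{a+1}=J_{a+1}=Y_{a+1}$. We claim that
\begin{equation}\label{eqn:IJ}
I_{i+1}F(\sigma_i)\simeq I_i[1],\qquad J_{i+1}F(\sigma_i^{-1})\simeq q^{-2}J_i[-1].
\end{equation}

The first product is
$$Y_{i+1}B_i\to Y_{i+2}B_i\oplus Y_{i+1}\to Y_{i+2},$$
in cohomological degrees $-1,0,1$. Using \eqref{eqn:split}, cancel the two copies of $Y_{i+2}\cdot(t-v)$, and cancel $Y_{i+2}\cdot 1$ against the last term. The summand $Y_i\cdot 1$ has zero component in $Y_{i+2}\cdot(t-v)$, so what remains is the quotient map $Y_i\to Y_{i+1}$, up to sign.

The second product is
$$q^2Y_{i+2}\to Y_{i+2}B_i\oplus Y_{i+1}\to q^{-2}Y_{i+1}B_i,$$
in the same degrees. Cancel the first term against $Y_{i+2}\cdot(y_i-v)$. The summand $Y_{i+2}\cdot 1$ maps isomorphically onto $Y_{i+2}\cdot(t-v)$ in the last term, and we cancel these as well. Since $y_i-v=(y_i-t)+(t-v)$, what remains is $Y_{i+1}\to q^{-2}Y_i$, given by $\pm(t-y_i)$. This proves \eqref{eqn:IJ}.

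Iterating \eqref{eqn:IJ}, and using the invertibility of Rouquier complexes, we find that
$$Y_{a+1}F(\sigma_a\cdots\sigma_1)\simeq I_1[a],\qquad J_1F(\sigma_1\cdots\sigma_a)\simeq q^{2a}Y_{a+1}[a].$$
Now $I_1$ is built from $Y_1$ and $Y_2[-1]$, while $q^2Y_2$ is built from $Y_1$ and $J_1[-1]$. Hence $I_1[a]$ is built from $Y_1[a]$, $q^{-2}Y_1[a-1]$ and $q^{-2}J_1[a-2]$. Tensoring with $F(\sigma_1\cdots\sigma_a)$ and using (2) gives (3).
\end{proof}

We also need a crude estimate which holds for all positive words.

\begin{lemma}\label{lem:crude}
If $\gamma$ is a positive word and $2\leq a\leq n$, then
$$\delta(E_aF(\gamma))\leq a(a-1)+2n(N-1).$$
\end{lemma}

\begin{proof}
Let $X$ be the term of $E_aF(\gamma)$ in cohomological degree $-r$. It is free on the right, with a basis in degrees at most $b=a(a-1)+2r$. By Lemma \ref{lem:JM}(1), it is a summand of a sum of Bott--Samelson bimodules, so $H_N(X)$ is finite dimensional. It suffices to show that $H_N(X)$ vanishes above degree $b+2n(N-1)$.

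Let $M_p=M(X)/(y_1,\dots,y_p)M(X)$. The exact sequences
$$0\to q^2M_{p-1}\xrightarrow{\ y_p\ }M_{p-1}\to M_p\to 0$$
show that each $M_p$ has finite dimensional homology. Suppose that $z$ represents a non-zero class of top degree $j$ in the homology of $M_{p-1}$. Then $y_pz=Dz'$, where $z'$ has degree $j-(N-1)$. The image of $z'$ in $M_p$ is a cycle, and it is non-zero in homology because the connecting map takes it to $[z]$. So the top degree drops by at most $N-1$ at each step. Since $M_n$ vanishes above degree $b+n(N-1)$, the bound follows.
\end{proof}

\begin{lemma}\label{lem:delta}
$\delta(B_1F(P))<0$.
\end{lemma}

\begin{proof}
Let $2\leq a<n$, and let $Z$ be any Rouquier complex. Lemma \ref{lem:JM} gives
\begin{align*}
\delta(E_aF(L_{a+1})Z)&\leq\max\{\delta(E_aZ)-2(a-1),\ \delta(E_{a+1}Z)-2a\},\\
\delta(E_{a+1}F(L_{a+1})Z)&=\delta(E_{a+1}Z).
\end{align*}
Applying these $k$ times, we get
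\begin{equation}\label{eqn:rec}
\delta(E_aF(L_{a+1}^k)Z)\leq\max\{\delta(E_aZ)-2k,\ \delta(E_{a+1}Z)-2a\}.
\end{equation}

For $2\leq a\leq n$, put
$$Z_a=F(L_{a+1}^k\cdots L_n^k\,\sigma_1\cdots\sigma_{n-1}),\qquad \delta_a=\delta(E_aZ_a)-a(a-1).$$
Take $Z=Z_{a+1}$ in \eqref{eqn:rec}, and bound $\delta(E_aZ_{a+1})$ by Lemma \ref{lem:crude}. This gives
$$\delta_a\leq\max\{2n(N-1)-2k,\ \delta_{a+1}\}.$$
By Lemmas \ref{lem:JM}(2) and \ref{lem:vanish}, $\delta_n=-\infty$. Therefore
$$\delta(B_1F(P))=\delta_2+2\leq 2n(N-1)-2k+2,$$
which is negative because $N<n$ and $k\geq n^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twist}]
We use induction on $r$. The positive word $\beta_0=P$ has a unit, and hence a unit cycle. For $r\geq 1$, the map $\Phi:F(\beta_r)\to F(\beta_{r-1})$ is a termwise split surjection with kernel
$$X=q^{-2}B_1F(\beta_{r-1})[-1].$$
By Lemma \ref{lem:JM}(2), $B_1F(\sigma_1^{-1})\simeq q^{-2}B_1[-1]$. So $X\simeq q^{-2r}B_1F(P)[-r]$, and $\delta(X)=\delta(B_1F(P))<0$ by Lemma \ref{lem:delta}.

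In particular, $H^1(H_N(X))$ vanishes in degree $0$. It follows that $\Phi$ is surjective on the homology of $C_N$ in bidegree $(0,0)$. Since $\varepsilon\circ\Phi=\varepsilon$, the class of a unit cycle for $\beta_{r-1}$ lifts to the class of a unit cycle for $\beta_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Let $r$ be even and greater than $k(n^2-n-2)$, and let $T=T_{\beta_r}$. By \eqref{eqn:sl}, $sl(T)<-1$, so Theorem \ref{thm:stable} gives $\psi_N(T)=0$ for all $N\geq n$. By Proposition \ref{prop:twist}, $\psi_N(T)\neq 0$ for $2\leq N<n$.

If $T$ had braid index less than $n$, then $\psi_{n-1}(T)\neq 0$ would imply $\psi_n(T)\neq 0$. So its braid index is $n$.

Finally, $sl(T_{\beta_r})$ tends to $-\infty$ with $r$. In a fixed knot type, $\psi_2$ can be non-zero for only finitely many self-linking numbers, since Khovanov homology is finite dimensional. So infinitely many knot types occur.
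\end{proof}

As in \cite{bald}, comultiplication turns one family of examples into many.

\begin{corollary}
Let $h$ be an $n$-braid with $\psi_N(T_h)\neq 0$ for $2\leq N<n$, for instance a quasipositive braid. If $r>k(n^2-n-2)+w(h)$ and $T_{h\beta_r}$ is a knot, then $\psi_N(T_{h\beta_r})\neq 0$ if and only if $N<n$.
\end{corollary}

\begin{proof}
For $N<n$, combine Propositions \ref{prop:comult} and \ref{prop:twist}. For $N\geq n$, note that $sl(T_{h\beta_r})<-1$ and apply Theorem \ref{thm:stable}.
\end{proof}

\end{document}
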